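\documentclass[english]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{babel}

\numberwithin{equation}{section}
\newtheorem{statement}[equation]{}
\newenvironment{lemma}{\begin{statement}{\bf Lemma.}}{\end{statement}}
\newenvironment{theorem}{\begin{statement}{\bf Theorem.}}{\end{statement}}
\newenvironment{proposition}{\begin{statement}{\bf Proposition.}}{\end{statement}}
\newenvironment{corollary}{\begin{statement}{\bf Corollary.}}{\end{statement}}
\newenvironment{question}{\begin{statement}{\bf Question.}}{\end{statement}}
\newenvironment{remark}{\begin{statement}{\bf Remark.}\rm}{\end{statement}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}

\title[Holomorphic discs and curve classes]{Holomorphic discs and curve classes \\ on rationally connected manifolds}
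\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"oring and Voisin proved that curve classes generate $H^{2n-2}(X,\Z)$ for a class of rationally connected projective $n$-folds containing the Fano fourfolds. Hu--Wu and Tian--Xu recently extended this to all rationally connected projective manifolds. We give a short, elementary proof of the general statement. After adding rational curves, we represent a homology class by a sphere which is holomorphic on one hemisphere and avoids a given divisor on the other. We then obtain a holomorphic sphere by substituting $w=z^N$ in a family of rational curves and correcting the result with Laurent series.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n$. In degree $2n-2$ the Hodge conjecture follows from the Lefschetz theorems: every Hodge class has a nonzero multiple which is the class of a $1$-cycle. The integral version can fail. Its defect is the finite group
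$$
Z^{2n-2}(X)=Hdg^{2n-2}(X,\Z)/\langle\,[C],\ C\subset X \text{ a curve}\,\rangle,
$$
which depends only on the birational type of $X$ \cite{SV}. Koll\'ar \cite{Kol92} showed that this group is nonzero for a very general hypersurface of degree $125$ in $\PP^4$. Voisin \cite{Voi06} showed that it vanishes for uniruled threefolds and for Calabi--Yau threefolds.

On a rationally connected manifold, every class of degree $2n-2$ is a Hodge class. Soul\'e and Voisin \cite[\S 2]{SV} asked:

\begin{question}\label{questionSV}
Does $Z^{2n-2}(X)$ vanish whenever $X$ is rationally connected?
\end{question}

The main theorem of H\"oring and Voisin answers this when $X$ contains a suitable Calabi--Yau threefold.

\begin{theorem}\label{theoremHV} {\rm (H\"oring--Voisin, \cite[Thm.~1.4]{HV})}
Let $X$ be a rationally connected projective $n$-fold, $n\geq 4$, carrying a $1$-ample vector bundle $\mathcal E$ of rank $n-3$ and determinant $-K_X$. If some transverse section of $\mathcal E$ vanishes along a threefold with isolated canonical singularities, then the classes of curves generate $H^{2n-2}(X,\Z)$.
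\end{theorem}

Their proof studies the infinitesimal variation of Hodge structure of surfaces of high degree in this threefold, a method developed further by Totaro \cite{Tot}. Voisin \cite{Voi13} later derived a positive answer to Question \ref{questionSV} from the Tate conjecture for surfaces over finite fields. The question has now been settled unconditionally:

\begin{theorem}\label{theoremmain} {\rm (Hu--Wu \cite{HW1,HW2}, Tian--Xu \cite{TX})}
Let $X$ be a rationally connected complex projective manifold. Then $H_2(X,\Z)$ is generated by classes of rational curves.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{theoremmain}. By the Poincar\'e duality $H_2(X,\Z)\simeq H^{2n-2}(X,\Z)$, this proves Theorem \ref{theoremHV}, torsion classes included, without using the bundle $\mathcal E$. Fano manifolds are rationally connected \cite{Cam92,KMM92b}, so it also gives the following, which contains \cite[Thm.~1.7, ii) and iii)]{HV}.

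\begin{corollary}
For a Fano manifold $X$ of any dimension $n$, one has $Z^{2n-2}(X)=0$.
\end{corollary}

\begin{remark}
In order to apply Theorem \ref{theoremHV} to Fano manifolds, H\"oring and Voisin prove results on the singularities of anticanonical and fundamental divisors \cite[Thm.~1.6 and Thm.~1.7, i)]{HV}. These are neither used nor reproved here.
\end{remark}

The idea of the proof is as follows. Fix a general point $y\in X$. The points outside some divisor $D$ are joined to $y$ by rational curves parametrized by a finite unramified covering of $X\setminus D$. Up to classes of rational curves, any homology class is represented by a continuous map $u:\PP^1\to X$ which is holomorphic on the hemisphere $|z|\leq 1$ and avoids $D$ on the hemisphere $|z|\geq 1$. The second hemisphere is simply connected, so it lifts to the covering. This is why the degree of the covering does not appear as a denominator. We obtain rational curves $F_z$ with $F_z(0)=u(z)$ and $F_z(\infty)=y$, depending holomorphically on $z$ near the unit circle. For large $N$, the holomorphic annulus
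$$
z\longmapsto F_z(z^N)
$$
is exponentially close to $u$ along its inner boundary and to $y$ along its outer boundary. A small correction closes it up to a rational curve of class $[u]+N[F_z]$.

The closest earlier proof is that of Hu and Wu, which also turns a sphere into a holomorphic one by adding rational curves. Following Gournay \cite{Gou} and Du, Guo and Xie \cite{DGX}, they fill almost all of the sphere with small discs by Vitali's theorem and graft a rational curve into each disc. They prove estimates uniform in the number of discs, and then solve a nonlinear $\bar\partial$-equation by elliptic theory in Sobolev spaces. Here the gluing takes place along one fixed annulus. There is no differential equation to solve, and the estimates reduce to Cauchy's inequalities and to $r^N\to 0$ for $r<1$. The proof in \cite{TX} is algebraic and also works in positive characteristic; it uses \v{C}ech descent and degenerations of stable maps of genus one. Theorem \ref{theoremmain} also appears in \cite{Stab} as a corollary of a stability theorem for spaces of holomorphic spheres.

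Several of our tools are borrowed. Replacing $\bar\zeta$ by $1/\zeta$, as in Lemma \ref{lemmapositive}, is the graft of \cite{Don,Gou,DGX,HW1}; we need only its effect on homology. Lempert and Szab\'o \cite{LS} lift loops to families of rational curves, and families of curves through a fixed point are also the starting point of \cite{TX}. The substitution $w=z^N$ is a classical device in the theory of analytic discs \cite{Pol,FG}. Approximation on discs joined by arcs, and gluing by a nonlinear Cousin problem, are standard in Oka theory \cite{For}. Our contribution is the reduction of the problem to a single disc and a single annulus, where the most elementary forms of these tools suffice.

\section{Spheres and divisors}

From now on $X$ is a rationally connected complex projective manifold of dimension $n\geq 1$. A \emph{sphere} is a continuous map $u:\PP^1\to X$, and we write $[u]=u_*[\PP^1]\in H_2(X,\Z)$. The open unit disc is denoted by $\Delta$. We use two classical facts about $X$.

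\begin{theorem}\label{theoremclassical}
i) {\rm (\cite[Cor.~4.18]{Deb})} The manifold $X$ is simply connected.

ii) {\rm (\cite[Thm.~2.1]{KMM92a}, \cite[IV.3.9]{Kol96})} For every $x\in X$ there is a morphism $g:\PP^1\to X$ such that $g(0)=x$ and $g^*T_X$ is ample.
\end{theorem}

The second fact will be used in the following form.

\begin{lemma}\label{lemmacurves}
i) If $x$ is a smooth point of a reduced divisor $D\subset X$, there is a morphism $g:\PP^1\to X$ with $g(0)=x$ and $g'(0)\notin T_{D,x}$.

ii) There are a dense Zariski open set $\Omega\subset X\times X$, a connected finite \'etale covering $e:M\to\Omega$ and a morphism $F:\PP^1\times M\to X$ such that
$$
\big(F(0,m),F(\infty,m)\big)=e(m)\qquad\text{for all } m\in M.
$$
\end{lemma}

\begin{proof}
Take $g$ as in Theorem \ref{theoremclassical}, ii). For a subscheme $S\subset\PP^1$ of length two we have $H^1(\PP^1,g^*T_X(-S))=0$, so the restriction map $\Hom(\PP^1,X)\to\Hom(S,X)$ is smooth at $g$ (cf. \cite[II.1.7, II.3.5]{Kol96}). Taking for $S$ the double point at $0$, we see that $g'(0)$ can be moved freely while $g(0)$ stays fixed. This gives i).

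For $S=\{0,\infty\}$, choose an irreducible subvariety $M\subset\Hom(\PP^1,X)$ of dimension $2n$ which dominates $\Hom(S,X)=X\times X$. It is finite and \'etale over a dense Zariski open set $\Omega$. Restricting to $\Omega$ gives ii).
\end{proof}

\subsection{Removal of the negative intersection points}

\begin{lemma}\label{lemmapositive}
Let $D\subset X$ be a reduced divisor and let $\alpha\in H_2(X,\Z)$. There is a sphere $u$ such that $u^{-1}(D)$ is finite, $u$ is holomorphic near $u^{-1}(D)$, and
$$
[u]=\alpha+[g_1]+\dots+[g_k]
$$
for some morphisms $g_1,\dots,g_k:\PP^1\to X$.
\end{lemma}

\begin{proof}
By Theorem \ref{theoremclassical}, i) and the Hurewicz theorem, $\alpha$ is the class of a sphere $u$. We may take $u$ smooth, disjoint from the singular locus of $D$ and transverse to $D$. We modify it near each of the finitely many points $a\in u^{-1}(D)$.

Let $Q$ be a coordinate polydisc centred at $u(a)$ in which $D$ is a coordinate hyperplane. Let $g$ be given by Lemma \ref{lemmacurves}, i) for $x=u(a)$, rescaled so that $g(\overline\Delta\setminus\{0\})\subset Q\setminus D$. Choose a holomorphic coordinate $\zeta$ centred at $a$ such that $\{|\zeta|\leq 2\}$ is a small disc mapped into $Q$ by $u$. By transversality, the loop $u|_{|\zeta|=2}$ generates $\pi_1(Q\setminus D)=\Z$. It is therefore homotopic in $Q\setminus D$ to one of the loops $g(\zeta)$ or $g(\bar\zeta)$, $|\zeta|=1$. Redefine $u$ by this homotopy on $1\leq|\zeta|\leq 2$, and by $g(\zeta)$ or $g(\bar\zeta)$ accordingly on $|\zeta|\leq 1$. Since $Q$ is contractible, $[u]$ is unchanged.

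In the second case, now replace $g(\bar\zeta)$ by $g(1/\zeta)$ on $|\zeta|\leq 1$. The two maps agree on $|\zeta|=1$. As $\bar\zeta$ covers one hemisphere negatively and $1/\zeta$ covers the other positively, this adds $[g]$ to $[u]$.

In both cases the new map avoids $D$ on $1\leq|\zeta|\leq 2$. It is holomorphic on $|\zeta|<1$, and it meets $D$ there finitely many times because $g(\PP^1)\not\subset D$.
\end{proof}

\subsection{Construction of the holomorphic disc}

By a \emph{chart} we mean an open set $V\subset X$ with a local biholomorphism $\xi:V\to\CC^n$, not necessarily injective. Every finite subset of $X$ lies in a Zariski open chart: take a general linear projection $X\to\PP^n$, and remove the ramification locus and the preimage of a general hyperplane.

For $x\in V$ and small $p\in\CC^n$, we write $x+p$ for the point near $x$ such that
$$
\xi(x+p)=\xi(x)+p.
$$
The map $(x,p)\mapsto(x,x+p)$ is a biholomorphism from a neighbourhood of $V\times\{0\}$ in $V\times\CC^n$ onto a neighbourhood of the diagonal in $V\times V$. In particular the meaning of ``small'' is uniform for $x$ in a compact subset of $V$.

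We will use Mergelyan's theorem \cite[Thm.~20.5]{Rud}: if $K\subset\CC$ is compact with connected complement, every continuous function on $K$ which is holomorphic on the interior $K^\circ$ is a uniform limit of polynomials.

\begin{lemma}\label{lemmadisc}
Let $D\subset X$ be a divisor and let $y\in X$. Let $u$ be a sphere such that $u^{-1}(D)$ is finite and $u$ is holomorphic near $u^{-1}(D)$. After a homotopy, $u$ satisfies the following condition:

\smallskip
$(*)$ $u$ is holomorphic near $\overline\Delta$, the set $u^{-1}(D)$ is contained in $\Delta$, and $u(\overline\Delta)\cup\{y\}$ is contained in a chart.
\end{lemma}

\begin{proof}
We may assume that $u(\infty)\notin D$. Let $(V,\xi)$ be a Zariski open chart containing $y$ and the finite set $u(\PP^1)\cap D$. Around the points of $u^{-1}(D)$ choose disjoint closed discs on which $u$ is holomorphic with values in $V$. Join them in a chain by disjoint polygonal arcs which meet the discs only at their endpoints. Let $K\subset\CC$ be the union of the discs and the arcs (or a single point, if $u^{-1}(D)$ is empty). Then $K$ has connected complement and arbitrarily small simply connected neighbourhoods.

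The compact set $\PP^1\setminus K^\circ$ is mapped into $X\setminus D$, and this remains true after any sufficiently small uniform perturbation of $u$. We make two such perturbations. First, since $X\setminus V$ has real codimension at least two, we can move $u$ slightly, away from the discs, so that $u(K)\subset V$. Next, Mergelyan's theorem gives a polynomial map $P:\CC\to\CC^n$ such that $P-\xi\circ u$ is as small as we like on $K$, hence on some neighbourhood of $K$. Let $\chi$ be a continuous function with values in $[0,1]$, supported in this neighbourhood and equal to $1$ near $K$. Replace $u$ by the homotopic map
$$
u+\chi\cdot(P-\xi\circ u).
$$
Now $\xi\circ u=P$ near $K$. Thus $u$ is holomorphic with values in $V$ on a bounded simply connected domain $O\supset K$, and $u^{-1}(D)\subset K$.

Rescaling a Riemann map of $O$, we get a conformal embedding $\varphi$ of a neighbourhood of $\overline\Delta$ into $O$ with $K\subset\varphi(\Delta)$. Its restriction to a closed disc slightly larger than $\overline\Delta$ extends to an orientation preserving homeomorphism of $\PP^1$. The sphere $u\circ\varphi$ is homotopic to $u$ and satisfies $(*)$.
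\end{proof}

\section{Application to classes of rational curves}

Fix $\Omega$, $M$ and $F$ as in Lemma \ref{lemmacurves}, ii), and let $\ell\in H_2(X,\Z)$ be the common class of the morphisms $F(\cdot,m)$. Choose a point $y$ in the second projection of $\Omega$, and a reduced divisor $D\subset X$ such that
$$
(X\setminus D)\times\{y\}\subset\Omega .
$$
The previous section reduces Theorem \ref{theoremmain} to the following statement.

\begin{proposition}\label{propositionclosing}
Let $u$ be a sphere satisfying $(*)$ for this choice of $D$ and $y$. For every sufficiently large integer $N$ there is a holomorphic map $f:\PP^1\to X$ with
$$
[f]=[u]+N\ell .
$$
\end{proposition}

We first deduce the theorems.

\begin{proof}[Proof of Theorems \ref{theoremmain} and \ref{theoremHV}]
Let $\alpha\in H_2(X,\Z)$. By Lemmas \ref{lemmapositive} and \ref{lemmadisc}, there are morphisms $g_i:\PP^1\to X$ such that $\alpha+\sum_i[g_i]$ is the class of a sphere satisfying $(*)$. Proposition \ref{propositionclosing} then gives
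$$
\alpha=[f]-N\ell-\sum_i[g_i].
$$
A holomorphic map $\PP^1\to X$ is algebraic, and its class is zero or a multiple of the class of its image, which is a rational curve. This proves Theorem \ref{theoremmain}. Theorem \ref{theoremHV} follows by Poincar\'e duality.
\end{proof}

The proof of the proposition needs one estimate. Let $\rho$ be a bounded holomorphic map from an annulus $\{a<|z|<b\}$ to $\CC^n$, with Laurent series $\sum c_kz^k$. Put
$$
\rho^+=\sum_{k\geq0}c_kz^k,\qquad \rho^-=\sum_{k<0}c_kz^k .
$$
These are holomorphic on $\{|z|<b\}$ and on $\{a<|z|\leq\infty\}$ respectively. We write $\|\cdot\|$ for the supremum norm of a map on its domain.

\begin{lemma}\label{lemmalaurent}
One has $\|\rho^\pm\|\leq C\|\rho\|$, where $C$ depends only on $a/b$.
\end{lemma}

\begin{proof}
Cauchy's inequalities give $|c_k|\leq\|\rho\|\min(a^{-k},b^{-k})$. Hence $\|\rho\|/(1-\sqrt{a/b})$ bounds $\rho^+$ on $|z|\leq\sqrt{ab}$ and $\rho^-$ on $|z|\geq\sqrt{ab}$. On the rest of their domains, use $\rho^\pm=\rho-\rho^\mp$.
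\end{proof}

\begin{proof}[Proof of Proposition \ref{propositionclosing}]
Let $V$ be the chart in $(*)$. Fix $r<1$ so close to $1$ that $u$ is holomorphic with values in $V$ near $\{|z|\leq r^{-2}\}$, and that $u$ avoids $D$ on the disc $E=\{r^2\leq|z|\leq\infty\}$. We will work on an annulus $A$ and its two collars:
$$
A=\{r^2<|z|<r^{-2}\},\quad A_0=\{r^2<|z|<r\},\quad A_\infty=\{r^{-1}<|z|<r^{-2}\}.
$$

{\em a) A family of rational curves over the annulus.}
Since $E$ is simply connected, the map $z\mapsto(u(z),y)\in\Omega$ lifts to a continuous map $\tilde u:E\to M$. If $B\subset\CC^n$ is a small closed ball centred at $0$, the holomorphic map
$$
(z,p)\longmapsto(u(z)+p,\ y+p)
$$
sends a neighbourhood of $\overline A\times B$ into $\Omega$. Since $B$ is contractible, it has a lift $\mu$ to $M$, defined near $\overline A\times B$, with $\mu(z,0)=\tilde u(z)$. This lift is holomorphic because $e$ is \'etale. Put $\Phi(z,w,p)=F(w,\mu(z,p))$. Then $\Phi$ is holomorphic near $\overline A\times\PP^1\times B$, and
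$$
\Phi(z,0,p)=u(z)+p,\qquad \Phi(z,\infty,p)=y+p .
$$
By compactness there is $\eta>0$ such that for $|w|\leq\eta$ we can write
\begin{equation}\label{equationends}
\begin{aligned}
\Phi(z,w,p)&=u(z)+\big(p+wR_0(z,w,p)\big),\\
\Phi(z,1/w,p)&=y+\big(p+wR_\infty(z,w,p)\big).
\end{aligned}
\end{equation}
Here $R_0$ and $R_\infty$ take values in $\CC^n$ and are holomorphic near the compact set $\overline A\times\{|w|\leq\eta\}\times B$. On this set they are therefore bounded, and uniformly Lipschitz in $p$. None of these data depends on $N$.

\smallskip
{\em b) The holomorphic sphere.}
Let $\mathcal B$ be the set of holomorphic maps $p:A\to\CC^n$ with values in $B$. It is complete for the supremum norm. For $r^N\leq\eta$ and $p\in\mathcal B$, put
$$
\rho_0(z)=z^NR_0\big(z,z^N,p(z)\big)\ \text{ on } A_0,\qquad
\rho_\infty(z)=z^{-N}R_\infty\big(z,z^{-N},p(z)\big)\ \text{ on } A_\infty .
$$
Both $\rho_0^-$ and $\rho_\infty^+$ are holomorphic on all of $A$, so we can define
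$$
T(p)=-\rho_0^--\rho_\infty^+ .
$$
We have $|z^N|\leq r^N$ on $A_0$ and $|z^{-N}|\leq r^N$ on $A_\infty$. By Lemma \ref{lemmalaurent} there is thus a constant $C'$, independent of $N$, such that
$$
\|T(p)\|\leq C'r^N,\qquad \|T(p)-T(q)\|\leq C'r^N\|p-q\|\qquad\text{for all } p,q\in\mathcal B .
$$
For large $N$, the map $T$ is a contraction of $\mathcal B$ into itself. Let $p$ be its fixed point. Then $p$, $\rho_0^\pm$ and $\rho_\infty^\pm$ all have norm $O(r^N)$, and the equation $p=T(p)$ gives
\begin{equation}\label{equationmatch}
p+\rho_0=\rho_0^+-\rho_\infty^+\ \text{ on } A_0,\qquad
p+\rho_\infty=\rho_\infty^--\rho_0^-\ \text{ on } A_\infty .
\end{equation}
For large $N$ we may therefore set
$$
f(z)=
\begin{cases}
u(z)+(\rho_0^+-\rho_\infty^+)(z) & \text{if } |z|<r,\\[2pt]
\Phi\big(z,z^N,p(z)\big) & \text{if } z\in A,\\[2pt]
y+(\rho_\infty^--\rho_0^-)(z) & \text{if } r^{-1}<|z|\leq\infty .
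\end{cases}
$$
Each of the three expressions is holomorphic. By \eqref{equationends} and \eqref{equationmatch} they agree on the overlaps $A_0$ and $A_\infty$. Hence $f:\PP^1\to X$ is holomorphic.

\smallskip
{\em c) Its homology class.}
Consider the subset
$$
W=(\PP^1\times\{0\})\cup(E\times\PP^1)\subset\PP^1\times\PP^1 .
$$
Define a continuous map $\Psi:W\to X$ by $\Psi(z,0)=u(z)$ on the first piece and by $\Psi(z,w)=F(w,\tilde u(z))$ on the second. The two pieces meet along a disc, so $H_2(W,\Z)$ is free on the classes of $\PP^1\times\{0\}$ and $\{\infty\}\times\PP^1$. The map $\Psi_*$ sends these classes to $[u]$ and $\ell$.

Fix a continuous function $\chi:\PP^1\to[0,1]$ equal to $0$ on $|z|\leq r^2$ and to $1$ on $|z|\geq r$. The self-map $z\mapsto\chi(z)z^N$ of $\PP^1$ has degree $N$, and its graph lies in $W$. Therefore the sphere
$$
u_N(z)=\Psi\big(z,\chi(z)z^N\big)
$$
has class $[u]+N\ell$.

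Finally, the uniform distance between $f$ and $u_N$ tends to $0$ as $N\to\infty$. Indeed, on $|z|<r$ both maps tend uniformly to $u$, and on $|z|>r^{-1}$ both tend uniformly to $y$. On $r\leq|z|\leq r^{-1}$ they are equal to $\Phi(z,z^N,p(z))$ and $\Phi(z,z^N,0)$, where $\|p\|\to0$ and $\Phi$ is uniformly continuous on $\overline A\times\PP^1\times B$. Sufficiently close maps into the compact manifold $X$ are homotopic, so $[f]=[u_N]=[u]+N\ell$ for large $N$.
\end{proof}

\end{document}
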